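\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kod}{\operatorname{Kod}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\ddbar}{i\partial\bar\partial}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}
\title{Kodaira Dimension and the Yamabe Problem:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
LeBrun proved that the Kodaira dimension of a compact complex surface with
even first Betti number determines the sign of its Yamabe invariant. We give
a short proof. In non-negative Kodaira dimension, the canonical class of the
minimal model $X$ is the endpoint of a ray of K\"ahler classes. Through the
Aubin--Yau theorem, these classes bound the Yamabe invariant from below by
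$-4\pi\sqrt{2c_1^2(X)}$. Used as perturbations of the Seiberg--Witten
equations, they bound it from above by the same number. One argument covers
Kodaira dimensions $0$, $1$ and $2$, and all values of $b^+$. It involves no
elliptic fibration, gravitational instanton or geometric flow.
\end{abstract}

\section{Introduction}

The \emph{Yamabe invariant} $Y(M)$ of a smooth compact manifold is obtained by
minimizing the normalized total scalar curvature in each conformal class, and
then taking the supremum of these minima. On a Riemann surface, its sign
records whether the genus is $0$, $1$, or larger. Complex geometry separates
the same three cases by means of the \emph{Kodaira dimension}
\[
\kod(M,J)=\limsup_{\ell\to\infty}
\frac{\log h^0(M,K^{\otimes \ell})}{\log \ell},
\]
where $K$ is the canonical line bundle. LeBrun \cite{L99} discovered that the
two invariants remain linked in complex dimension two.

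\begin{main}[LeBrun]\label{A}
Let $(M,J)$ be a compact connected complex surface with $b_1(M)$ even. Then
\begin{align*}
Y(M)>0 &\iff \kod(M,J)=-\infty,\\
Y(M)=0 &\iff \kod(M,J)\in\{0,1\},\\
Y(M)<0 &\iff \kod(M,J)=2.
\end{align*}
\end{main}

This paper gives a simpler proof. The case $\kod=-\infty$ is easy, and we
treat it in the usual way. The other cases will all follow from a single
formula, which is also due to LeBrun \cite{L96,L99}.

\begin{main}[LeBrun]\label{B}
Let $(M,J)$ be as in Theorem \ref{A}, with $\kod(M,J)\geq0$ and minimal model
$X$. Then
\[
Y(M)=-4\pi\sqrt{2c_1^2(X)}.
\]
\end{main}

Most of the work in \cite{L99} goes into showing that $Y\geq0$ in Kodaira
dimensions $0$ and $1$. The surface is deformed to an elliptic one, which is
decomposed smoothly using logarithmic transforms and fiber sums, and collapsing
metrics are built on the pieces with the help of the Eguchi--Hanson and Burns
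metrics. The sequel \cite{AL} relies on this construction. Paternain and
Petean \cite{PP} use local torus actions instead, but they too start from the
structure theory of elliptic surfaces. The upper bounds for $Y$ were
established in stages \cite{W,L95,FM,L96}, with separate arguments for
$b^+=1$.

Here both bounds come from the K\"ahler classes
$a_t=-2\pi c_1(X)+t[\vartheta]$, $t>0$, where $\vartheta$ is any K\"ahler form
on $X$. For the lower bound, we solve
\[
\operatorname{Ric}(\omega_t)=-\omega_t+t\vartheta .
\]
The trace of this equation bounds the scalar curvature, and its cohomology
class gives the volume. Nothing else about the solution is needed. For the
upper bound, we perturb the Seiberg--Witten equations by a large multiple of
the self-dual part of $a_t$. As $a_t^2>0$, this part is non-zero for every
metric, so no wall is ever crossed.

The closest earlier work on the lower bound uses the K\"ahler--Ricci flow.
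Yuguang Zhang \cite[Theorem 2.1]{Z} obtained it in that way for minimal
surfaces of general type. Chen, Xiong and Zhang \cite{CXZ} use the flow to
compute a minimal volume, defined by the Chern scalar curvature, for all
compact K\"ahler manifolds with nef canonical bundle. The flow argument does
not need $c_1^2>0$, so an alternative to the elliptic-surface construction is
implicit in these papers. The equation above dispenses with the flow's
long-time existence theorem and with the evolution equation for the scalar
curvature. Its solutions are themselves familiar from the work of Wu and Yau
\cite{WY} and La Nave and Tian \cite{LT}, and their convergence on elliptic
surfaces is studied in \cite{ZZ}. As for the upper bound, the estimate in
Proposition \ref{est} is the one LeBrun \cite{L97} found in order to compute
$Y(\CP_2)$; we include a short proof. Reflecting in exceptional curves is a
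device from \cite{FM,L96}, and our averaging step is in the spirit of
\cite{L09}. What is offered here is the combination of these ideas into one
brief argument for the whole theorem.

The results we quote are the solution of the Yamabe problem, Kobayashi's
connected-sum inequality, standard facts about complex surfaces, the basic
properties of the Seiberg--Witten count, and the Aubin--Yau theorem. Each is
stated where it is first needed.

\section{Yamabe Invariants}

Let $M$ be a compact connected $4$-manifold. A metric $g$ has scalar curvature
$s$ and volume form $d\mu$. Writing the normalized total scalar curvature of
$u^2g$ in terms of $u$, one has
\[
Y_{[g]}=\inf_{u>0}
\frac{\int_M(6|du|^2+su^2)\,d\mu}{\left(\int_Mu^4\,d\mu\right)^{1/2}},
\qquad
Y(M)=\sup_{[g]}Y_{[g]} .
\]
If $s>0$, then $Y_{[g]}>0$ by the Sobolev inequality. The Cauchy--Schwarz
inequality $\int u^2\,d\mu\leq\vol(g)^{1/2}(\int u^4\,d\mu)^{1/2}$ shows that
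\begin{equation}\label{low}
s\geq-4\quad\Longrightarrow\quad Y_{[g]}\geq-4\sqrt{\vol(g)} .
\end{equation}

We use two general theorems. By the solution of the Yamabe problem (see
\cite{LP}), every conformal class $[g]$ contains a metric of volume $1$ whose
scalar curvature is the constant $Y_{[g]}$. By Kobayashi's theorem
\cite[Theorem 2]{K}, if $Y(N)>0$ then $Y(X\#N)\geq\min\{Y(X),Y(N)\}$. The
Fubini--Study metric has $s>0$, so induction on $k$ gives
\begin{equation}\label{sum}
Y(X\#k\overline{\CP}_2)\geq\min\{Y(X),Y(\CP_2)\},\qquad Y(\CP_2)>0 .
\end{equation}
This way of handling blow-ups was already suggested in \cite{L99}.

\section{Minimal Models}\label{min}

From now on, $(M,J)$ is a compact connected complex surface with $b_1$ even.
Contracting $(-1)$-curves until none remain gives a holomorphic map
$p:M\to X$ onto a \emph{minimal model}. The surface $X$ has the same $b_1$ and
Kodaira dimension as $M$, and $M$ is diffeomorphic to
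$X\#k\overline{\CP}_2$ for some $k\geq0$. We need the following facts.
\begin{itemize}
\item[(S1)] If $\kod(X)=-\infty$, then $X$ is $\CP_2$ or a $\CP_1$-bundle over
a compact curve. If $\kod(X)$ is $0$ or $1$, then $c_1^2(X)=0$. If
$\kod(X)=2$, then $c_1^2(X)>0$. See \cite[Chapter VI, \S1]{BHPV}.
\item[(S2)] A compact complex surface with $b_1$ even has a K\"ahler form
$\vartheta$. A real $(1,1)$-class $a$ on it contains a K\"ahler form provided
that $a^2>0$, $a\cdot[\vartheta]>0$, and $a\cdot C>0$ for every irreducible
curve $C$. This is the Nakai--Moishezon criterion in the form due to Buchdahl
\cite{B} and Lamari \cite{La1,La2}.
\end{itemize}

\begin{prop}\label{pos}
If $\kod(M,J)=-\infty$, then $Y(M)>0$.
\end{prop}

\begin{proof}
By (\ref{sum}) and (S1), it suffices to find a metric with $s>0$ on a
$\CP_1$-bundle over a curve. Reduce the structure group to $SO(3)$, and choose
a connection and a metric on the base. Giving the fibers the round metric of
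radius $\varepsilon$ produces a Riemannian submersion with totally geodesic
fibers. Its scalar curvature is $2\varepsilon^{-2}+O(1)$ as
$\varepsilon\to0$ \cite[9.70]{Be}.
\end{proof}

Now fix a K\"ahler form $\vartheta$ on $X$, and set
\[
\kappa=-2\pi c_1(X)\in H^2(X,\RR),\qquad a_t=\kappa+t[\vartheta].
\]

\begin{lem}\label{ray}
If $\kod(X)\geq0$, then $\kappa^2\geq0$, and $a_t$ is a K\"ahler class for
every $t>0$.
\end{lem}

\begin{proof}
Some positive power $K^{\otimes \ell}$ has a non-zero section, whose divisor
$D$ is effective or zero. Suppose that an irreducible curve $C$ has
$K\cdot C<0$. Then $D\cdot C<0$, which forces $C^2<0$. The adjunction formula
then makes $C$ a $(-1)$-curve, contrary to minimality. Hence
$\kappa\cdot C\geq0$ for every curve $C$. Since $\kappa$ is a positive
multiple of the class of $D$, we also get $\kappa^2\geq0$ and
$\kappa\cdot[\vartheta]\geq0$. Thus $a_t$ satisfies the three conditions in
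(S2).
\end{proof}

\section{The Upper Bound from Seiberg--Witten Theory}

Given a metric $g$ on $M$ and a class $a\in H^2(M,\RR)$, let $a^\pm$ denote
the self-dual and anti-self-dual parts of the $g$-harmonic representative of
$a$. We use the same symbols for their cohomology classes. In terms of
$L^2$ norms,
\begin{equation}\label{hodge}
a\cdot a^+=\|a^+\|^2=a^2+\|a^-\|^2 .
\end{equation}

Give $M$ the spin$^c$ structure determined by $J$. For a metric $g$ and a real
self-dual $2$-form $\eta$, the Seiberg--Witten equations for a positive spinor
$\Phi$ and a unitary connection $A$ on $K^{-1}$ are
\begin{equation}\label{sw}
D_A\Phi=0,\qquad iF_A^++\sigma(\Phi)=\eta .
\end{equation}
We follow the conventions of \cite{L97}. The form $iF_A$ represents
$2\pi c_1(M)$, the quadratic map $\sigma$ satisfies
$|\Phi|^2=\sqrt8\,|\sigma(\Phi)|$, and the Weitzenb\"ock formula for a
solution of $D_A\Phi=0$ reads
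\begin{equation}\label{wz}
0=\int_M\Big(4|\nabla_A\Phi|^2+s|\Phi|^2
-8\langle iF_A^+,\sigma(\Phi)\rangle\Big)\,d\mu .
\end{equation}
Call $(g,\eta)$ \emph{good} if the harmonic part of $\eta$ differs from
$2\pi c_1(M)^+$. This condition excludes solutions with $\Phi\equiv0$. The
following foundational result holds for all $b^+\geq1$
\cite{W,KM,T1,T2}; see \cite[Chapters 2 and 3]{N} for a textbook account.

\begin{thm}\label{count}
Each good pair has a count $n(g,\eta)\in\mathbb{Z}/2$ with these properties.
\begin{itemize}
\item[(i)] If $n(g,\eta)\neq0$, then (\ref{sw}) has a solution.
\item[(ii)] The count is constant along smooth paths of good pairs.
\item[(iii)] If $g_0$ is a K\"ahler metric on $(M,J)$ with K\"ahler form
$\omega_0$, then $n(g_0,r\omega_0)=1$ for all sufficiently large $r$.
\end{itemize}
\end{thm}

Fix such a K\"ahler metric $g_0$ on $M$.

\begin{prop}\label{est}
Let $a\in H^2(M,\RR)$ satisfy $a^2>0$ and $a\cdot[\omega_0]>0$. Then every
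metric $g$ on $M$ satisfies
\[
\int_Ms\,|a^+|\,d\mu\leq4\sqrt2\,\pi\;c_1(M)\cdot a^+ .
\]
\end{prop}

\begin{proof}
For $\tau\in[0,1]$, put $g_\tau=(1-\tau)g_0+\tau g$, and let $\psi_\tau$ be
the self-dual harmonic part, with respect to $g_\tau$, of the class
$(1-\tau)[\omega_0]+\tau a$. This class has positive square, so
$\psi_\tau\neq0$ by (\ref{hodge}). The forms $\psi_\tau$ and $c_1(M)^+$ depend
smoothly on $\tau$, and $[0,1]$ is compact. Hence, for all large $r$, the path
$(g_\tau,r\psi_\tau)$ consists of good pairs. It runs from $(g_0,r\omega_0)$
to $(g,ra^+)$. By Theorem \ref{count}, the equations (\ref{sw}) for $g$ and
$\eta=ra^+$ have a solution for all large $r$.

Write $\beta=iF_A^+$, so that $\sigma(\Phi)=ra^+-\beta$. Then (\ref{wz}) gives
\begin{align*}
0&\geq\int_M\Big(\sqrt8\,s\,|ra^+-\beta|+8|\beta|^2
 -8r\langle\beta,a^+\rangle\Big)\,d\mu\\
&\geq\int_M\Big(\sqrt8\,rs\,|a^+|-\sqrt8\,|s||\beta|+8|\beta|^2
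 -8r\langle\beta,a^+\rangle\Big)\,d\mu\\
&\geq\sqrt8\,r\int_Ms\,|a^+|\,d\mu-\frac14\int_Ms^2\,d\mu
 -16\pi r\;c_1(M)\cdot a^+ .
\end{align*}
The second line uses the triangle inequality. The third uses
$x^2-|s|x\geq-s^2/4$ with $x=\sqrt8\,|\beta|$, together with
\[
\int_M\langle\beta,a^+\rangle\,d\mu=\int_MiF_A\wedge a^+=2\pi c_1(M)\cdot a^+ .
\]
Divide by $\sqrt8\,r$ and let $r\to\infty$.
\end{proof}

This estimate is linear in $c_1(M)$, so the exceptional curves can be removed
from it by averaging.

\begin{prop}\label{up}
If $\kod(M,J)\geq0$, then $Y(M)\leq-4\pi\sqrt{2c_1^2(X)}$.
\end{prop}

\begin{proof}
Regard $H^2(X,\RR)$ as a subspace of $H^2(M,\RR)$ by means of $p^*$, which
preserves intersection numbers. It is the subspace coming from the first
summand of $X\#k\overline{\CP}_2$. We have $c_1(M)=c_1(X)-e$, where $e$ is the
class of a divisor contracted by $p$, and so is orthogonal to $H^2(X,\RR)$.
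Complex conjugation of $\CP_2$ preserves orientation and acts by $-1$ on
$H^2$. After an isotopy, it is the identity on a ball. Applying it to each of
the $k$ summands gives an orientation-preserving diffeomorphism $R$ of $M$
that acts by $+1$ on $H^2(X,\RR)$ and by $-1$ on its orthogonal complement.

Choose any conformal class on $M$. Let $g$ be a unit-volume metric in it with
constant scalar curvature $s=Y_{[g]}$. By Lemma \ref{ray}, the class $a_t$ is
represented by the pull-back of a K\"ahler form on $X$. Thus $a_t^2>0$ and
$a_t\cdot[\omega_0]>0$. Apply Proposition \ref{est} to $a_t$, first for $g$
and then for $R^*g$. Since $R^*a_t=a_t$, the self-dual form in the second case
is $R^*(a_t^+)$. As $R^*$ is an isometric involution of $H^2(M,\RR)$, the two
inequalities are
\[
s\int_M|a_t^+|\,d\mu\leq4\sqrt2\,\pi\,\big(c_1(X)\mp e\big)\cdot a_t^+ .
\]
Their average is
\begin{equation}\label{avg}
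s\int_M|a_t^+|\,d\mu\leq-2\sqrt2\;\kappa\cdot a_t^+ .
\end{equation}

If $\kappa=0$, this gives $s\leq0$, as required, because $a_t^+\neq0$. If
$\kappa\neq0$, then $\kappa^+\neq0$ by (\ref{hodge}), because $\kappa^2\geq0$.
Letting $t\to0$ in (\ref{avg}) yields
\[
s\int_M|\kappa^+|\,d\mu\leq-2\sqrt2\,\|\kappa^+\|^2<0 .
\]
So $s<0$. Since $g$ has unit volume, $\int|\kappa^+|\,d\mu\leq\|\kappa^+\|$,
and therefore
\[
Y_{[g]}=s\leq-2\sqrt2\,\|\kappa^+\|\leq-2\sqrt{2\kappa^2}
=-4\pi\sqrt{2c_1^2(X)} .\qedhere
\]
\end{proof}

\section{The Lower Bound from the Aubin--Yau Theorem}

We need only the easier case of the complex Monge--Amp\`ere equation, the one
that produces K\"ahler--Einstein metrics of negative curvature.

\begin{thm}[Aubin \cite{A}, Yau \cite{Y}]\label{ay}
Let $\omega$ be a K\"ahler form on a compact complex surface, and let $f$ be a
smooth real function. There is a smooth real function $\varphi$ such that
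$\omega+\ddbar\varphi$ is K\"ahler and
\[
(\omega+\ddbar\varphi)^2=e^{\varphi+f}\omega^2 .
\]
\end{thm}

\begin{prop}\label{down}
If $\kod(M,J)\geq0$, then $Y(M)\geq-4\pi\sqrt{2c_1^2(X)}$.
\end{prop}

\begin{proof}
Fix $t>0$, and use Lemma \ref{ray} to choose a K\"ahler form $\omega\in a_t$
on $X$. Its Ricci form $\operatorname{Ric}(\omega)$ represents $-\kappa$, so
$\operatorname{Ric}(\omega)+\omega-t\vartheta$ is exact. By the
$\partial\bar\partial$-lemma, it equals $\ddbar f$ for some real function $f$.
Let $\omega_t=\omega+\ddbar\varphi$ be given by Theorem \ref{ay}. Then
\[
\operatorname{Ric}(\omega_t)=\operatorname{Ric}(\omega)-\ddbar(\varphi+f)
=-\omega_t+t\vartheta\geq-\omega_t .
\]
The corresponding Riemannian metric on $X$ thus has $s\geq-4$, and its volume
is $a_t^2/2$. By (\ref{low}),
\[
Y(X)\geq-4\sqrt{a_t^2/2} .
\]
Letting $t\to0$ gives $Y(X)\geq-4\sqrt{\kappa^2/2}=-4\pi\sqrt{2c_1^2(X)}$.
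This number is non-positive, so (\ref{sum}) gives the same bound for $Y(M)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Propositions \ref{up} and \ref{down} together are Theorem \ref{B}. By (S1), it
follows that $Y(M)=0$ in Kodaira dimensions $0$ and $1$, and that $Y(M)<0$ in
Kodaira dimension $2$. Proposition \ref{pos} gives $Y(M)>0$ in Kodaira
dimension $-\infty$. These cases are exhaustive and their conclusions are
mutually exclusive, so each implication is an equivalence.
\end{proof}

\section{Concluding Remarks}

The argument also recovers the observation of \cite{L99} that the supremum
defining $Y(M)$ is not attained in Kodaira dimension $1$. In that case the
divisor $D$ in Lemma \ref{ray} can be chosen non-zero, so
$\kappa\cdot[\vartheta]>0$ and $\kappa\neq0$. The proof of Proposition
\ref{up} then shows that $Y_{[g]}<0$ for every conformal class, although
$Y(M)=0$.

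When $c_1^2(X)=0$, the metrics $\omega_t$ have volume tending to zero and
Ricci curvature bounded below. The explicit metrics of \cite{L99} give more:
they collapse minimal elliptic surfaces with a two-sided Ricci bound, and they
exist even when $b_1$ is odd. We have not reproved these further results,
which are not needed for Theorem \ref{A}.

\begin{thebibliography}{99}

\bibitem{AL} M.~Albanese and C.~LeBrun, Kodaira dimension and the Yamabe
problem, II, \emph{Comm. Anal. Geom.} 31 (2023), 2387--2411.

\bibitem{A} T.~Aubin, \'Equations du type Monge--Amp\`ere sur les vari\'et\'es
k\"ahl\'eriennes compactes, \emph{Bull. Sci. Math.} (2) 102 (1978), 63--95.

\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact
Complex Surfaces}, 2nd ed., Springer, 2004.

\bibitem{Be} A.~Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{B} N.~Buchdahl, On compact K\"ahler surfaces, \emph{Ann. Inst.
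Fourier} 49 (1999), 287--302.

\bibitem{CXZ} B.-Y.~Chen, Y.~Xiong and L.~Zhang, Scalar curvature, volumes and
the Bergman kernel, arXiv:2606.01153.

\bibitem{FM} R.~Friedman and J.~Morgan, Algebraic surfaces and Seiberg--Witten
invariants, \emph{J. Algebraic Geom.} 6 (1997), 445--479.

\bibitem{K} O.~Kobayashi, Scalar curvature of a metric with unit volume,
\emph{Math. Ann.} 279 (1987), 253--265.

\bibitem{KM} P.~Kronheimer and T.~Mrowka, The genus of embedded surfaces in
the projective plane, \emph{Math. Res. Lett.} 1 (1994), 797--808.

\bibitem{La1} A.~Lamari, Courants k\"ahl\'eriens et surfaces compactes,
\emph{Ann. Inst. Fourier} 49 (1999), 263--285.

\bibitem{La2} A.~Lamari, Le c\^one k\"ahl\'erien d'une surface, \emph{J. Math.
Pures Appl.} 78 (1999), 249--263.

\bibitem{LT} G.~La Nave and G.~Tian, A continuity method to construct
canonical metrics, \emph{Math. Ann.} 365 (2016), 911--921.

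\bibitem{L95} C.~LeBrun, On the scalar curvature of complex surfaces,
\emph{Geom. Funct. Anal.} 5 (1995), 619--628.

\bibitem{L96} C.~LeBrun, Four-manifolds without Einstein metrics, \emph{Math.
Res. Lett.} 3 (1996), 133--147.

\bibitem{L97} C.~LeBrun, Yamabe constants and the perturbed Seiberg--Witten
equations, \emph{Comm. Anal. Geom.} 5 (1997), 535--553.

\bibitem{L99} C.~LeBrun, Kodaira dimension and the Yamabe problem, \emph{Comm.
Anal. Geom.} 7 (1999), 133--156; arXiv:dg-ga/9702012.

\bibitem{L09} C.~LeBrun, Four-manifolds, curvature bounds, and convex
geometry, in \emph{Riemannian Topology and Geometric Structures on Manifolds},
Progr. Math. 271, Birkh\"auser, 2009, 119--152.

\bibitem{LP} J.~Lee and T.~Parker, The Yamabe problem, \emph{Bull. Amer. Math.
Soc.} 17 (1987), 37--91.

\bibitem{N} L.~Nicolaescu, \emph{Notes on Seiberg--Witten Theory}, Grad. Stud.
Math. 28, Amer. Math. Soc., 2000.

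\bibitem{PP} G.~Paternain and J.~Petean, Minimal entropy and collapsing with
curvature bounded from below, \emph{Invent. Math.} 151 (2003), 415--450.

\bibitem{T1} C.~H.~Taubes, The Seiberg--Witten invariants and symplectic
forms, \emph{Math. Res. Lett.} 1 (1994), 809--822.

\bibitem{T2} C.~H.~Taubes, More constraints on symplectic forms from
Seiberg--Witten invariants, \emph{Math. Res. Lett.} 2 (1995), 9--13.

\bibitem{W} E.~Witten, Monopoles and four-manifolds, \emph{Math. Res. Lett.} 1
(1994), 769--796.

\bibitem{WY} D.~Wu and S.-T.~Yau, Negative holomorphic curvature and positive
canonical bundle, \emph{Invent. Math.} 204 (2016), 595--604.

\bibitem{Y} S.-T.~Yau, On the Ricci curvature of a compact K\"ahler manifold
and the complex Monge--Amp\`ere equation, I, \emph{Comm. Pure Appl. Math.} 31
(1978), 339--411.

\bibitem{ZZ} Yashan Zhang and Zhenlei Zhang, The continuity method on minimal
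elliptic K\"ahler surfaces, arXiv:1610.07806.

\bibitem{Z} Yuguang Zhang, Pair-of-pants decompositions of 4-manifolds
diffeomorphic to general type hypersurfaces, arXiv:2102.10037.

\end{thebibliography}
\end{document}
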